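\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\depth}{\operatorname{depth}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A short proof of the depth formula]{A short proof of the depth formula for modules with reducible complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bergh and Jorgensen on the depth formula for $\Tor$-independent modules over a Cohen-Macaulay local ring, by applying the depth lemma to a single embedding into a module of finite projective dimension.
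\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

For nonzero finitely generated modules $M$ and $N$ over a local ring $A$, the \emph{depth formula} is the equality
\begin{equation}\label{depthform}
\depth M + \depth N = \depth A + \depth (M \otimes_A N).
\end{equation}
It is usually studied when the modules are \emph{$\Tor$-independent}, meaning that $\Tor^A_i(M,N)=0$ for all $i \ge 1$. For such modules, Auslander proved it in \cite{Auslander} when $M$ has finite projective dimension, and Huneke and Wiegand in \cite{HunekeWiegand} when $A$ is a complete intersection. Araya and Yoshino \cite{ArayaYoshino} and Iyengar \cite{Iyengar} extended both results to modules of finite complete intersection dimension.

In \cite{BerghJorgensen}, Bergh and Jorgensen considered a module $M$ with reducible complexity over a Cohen-Macaulay ring. They obtained the formula in three cases: when $M$ is not maximal Cohen-Macaulay, when $N$ also has reducible complexity, and when $N$ has finite Gorenstein dimension. Their proof runs separate inductions on the complexity and on the depth of the tensor product, and it quotes depth and vanishing theorems from \cite{Bergh}. Celikbas, Kobayashi, Laverty and Matsui later gave another argument in \cite{CKLM}, for a more general statement which we discuss in Section \ref{secmcm}. It uses the depth of derived tensor products, reduction modulo a regular element, and inductions on the length of a reducing sequence and on the dimension of the ring.

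The purpose of this note is to prove all three cases with little more than the depth lemma. We replace the sequences reducing the complexity of $M$ by one embedding into a module of finite projective dimension. From this embedding we read off the identity
\begin{equation}\label{identity}
\min \{ \depth (M \otimes_A N), \depth N \} = \depth M + \depth N - \dim A.
\end{equation}
The first two cases follow from (\ref{identity}) by inspection. The third follows by applying the same argument to an embedding of $N$. Apart from the depth lemma, the proof quotes only two standard facts on Gorenstein dimension.

The closest earlier work is \cite[2.16]{CKLM}, where the derived version of the minimum in (\ref{identity}) is computed for one reducing sequence whose middle term is assumed to satisfy the derived depth formula. The idea of embedding $N$ in the third case is taken from \cite[Proposition 3.2]{BerghJorgensen}. A similar comparison with one module of finite projective dimension is used for quasi-projective dimension in \cite{GJT}.

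In the final section we turn to the pairs not covered by the three cases. There the same embedding gives a short proof, over Cohen-Macaulay rings, of results from \cite{Sadeghi} and \cite{CST}.

\section{Reducible complexity}\label{secredcx}

From now on $(A,\m,k)$ is a commutative Noetherian local ring, and modules are finitely generated. The depth of a module $L$ is $\inf \{ i \mid \Ext^i_A(k,L) \neq 0 \}$, which is infinite precisely when $L=0$. For an exact sequence $0 \to L' \to L \to L'' \to 0$, we use the \emph{depth lemma} in the form
\begin{align*}
\depth L &\ge \min \{ \depth L', \depth L'' \}, \\
\depth L' &\ge \min \{ \depth L, \depth L''+1 \}.
\end{align*}
We write $\Omega^n L$ for the $n$th syzygy in the minimal free resolution of $L$. The \emph{complexity} $\cx L$ is the infimum of the integers $c \ge 0$ for which the $n$th Betti number of $L$ is $O(n^{c-1})$. The following notion is due to Bergh \cite{Bergh}, and we state it as it is used in \cite{BerghJorgensen}.

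\begin{definition}
A module $M$ has \emph{reducible complexity} if there are modules $M=K_0, K_1, \dots, K_r$, with $r \ge 0$ and $\infty > \cx K_0 > \cdots > \cx K_r=0$, and exact sequences
$$0 \to K_{i-1} \to K_i \to \Omega^{n_i} K_{i-1} \to 0 \qquad (1 \le i \le r)$$
with $n_i \ge 0$. In particular, $K_r$ has finite projective dimension.
\end{definition}

Let $\cS(M)$ be the smallest class of modules which contains $0$ and $M$ and is closed under extensions and syzygies. The next lemma is the only consequence of the definition that we need.

\begin{lemma}\label{embedding}
If $M$ has reducible complexity, then there is an exact sequence
\begin{equation}\label{hull}
0 \to M \to P \to C \to 0
\end{equation}
with $\pd P < \infty$ and $C \in \cS(M)$.
\end{lemma}

\begin{proof}
Take $P=K_r$. Each $K_i$ lies in $\cS(M)$, and the chain $M = K_0 \subseteq \cdots \subseteq K_r$ filters $P/M$ with factors $\Omega^{n_i}K_{i-1} \in \cS(M)$.
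\end{proof}

The modules in $\cS(M)$ inherit two properties from $M$.

\begin{lemma}\label{inherit}
Suppose that $\Tor_i^A(M,N)=0$ for all $i>q$, where $q \ge 0$, and let $L \in \cS(M)$.
\begin{enumerate}
\item[(i)] $\Tor_i^A(L,N)=0$ for all $i>q$.
\item[(ii)] If $q=0$, then $\depth (L \otimes_A N) \ge \min \{ \depth (M \otimes_A N), \depth N \}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements hold for $0$ and $M$, so we check that they pass to extensions and syzygies. For (i), use the long exact sequence of $\Tor$. If $q=0$, then by (i) a short exact sequence ending in a module of $\cS(M)$ remains exact after tensoring with $N$. The first inequality of the depth lemma now gives (ii) for extensions. The second gives it for syzygies, since the middle term is then a direct sum of copies of $N$.
\end{proof}

\section{The depth formula}\label{secdepthformula}

We begin with Auslander's formula from \cite{Auslander}, and include its proof for completeness.

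\begin{lemma}\label{auslander}
If $P$ and $Y$ are nonzero $\Tor$-independent modules and $\pd P<\infty$, then $\depth (P \otimes_A Y) = \depth Y - \pd P$.
\end{lemma}

\begin{proof}
Put $t = \depth Y$ and $p = \pd P$. The case $p=0$ is clear. If $p \ge 1$, a minimal free cover $F \to P$ gives an exact sequence
$$0 \to \Omega P \otimes_A Y \to F \otimes_A Y \to P \otimes_A Y \to 0,$$
whose left term has depth $t-p+1$ by induction. The first map induces zero on $\Ext_A^i(k,-)$ for $i \le t-p+1$. Indeed, for $i<t$ the target vanishes, while for $i=t$ we have $p=1$, and the map is given by a matrix with entries in $\m$. Hence $\Ext^i_A(k,P \otimes_A Y) \cong \Ext_A^{i+1}(k,\Omega P \otimes_A Y)$ for all integers $i \le t-p$, and the formula follows.
\end{proof}

The following lemma carries this formula over to a submodule of $P$. We shall apply it to $M$, and in one case also to $N$.

\begin{lemma}\label{transfer}
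Let $0 \to X \to P \to C \to 0$ be exact, with $X \neq 0$ and $\pd P < \infty$. Let $Y$ be a nonzero module which is $\Tor$-independent of both $X$ and $C$, and put
$$e = \min \{ \depth (X \otimes_A Y), \depth Y \}.$$
If $\depth (C \otimes_A Y) \ge e$, then $e = \depth Y - \pd P$.
\end{lemma}

\begin{proof}
The modules $P$ and $Y$ are $\Tor$-independent, so $s = \depth Y - \pd P$ is the depth of $P \otimes_A Y$ by Lemma \ref{auslander}. The depth lemma for the exact sequence
$$0 \to X \otimes_A Y \to P \otimes_A Y \to C \otimes_A Y \to 0$$
gives $s \ge e$ and $\depth (X \otimes_A Y) \ge \min \{ s, e+1 \}$. As also $\depth Y \ge s$, we get $e \ge \min \{ s,e+1 \}$. Since $e$ is finite, this means that $e \ge s$.
\end{proof}

We can now prove the identity from the introduction.

\begin{proposition}\label{minformula}
Let $A$ be Cohen-Macaulay of dimension $d$, and let $M$ and $N$ be nonzero $\Tor$-independent modules such that $M$ has reducible complexity. Then $\pd P = d - \depth M$ in \textup{(\ref{hull})}, and
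$$\min \{ \depth (M \otimes_A N), \depth N \} = \depth M + \depth N - d.$$
\end{proposition}

\begin{proof}
By Lemma \ref{inherit}, we may apply Lemma \ref{transfer} to (\ref{hull}) with $Y=N$, and also with $Y=A$. The first choice shows that the minimum is $\depth N - \pd P$. The second shows that $\depth M = d - \pd P$.
\end{proof}

Before stating the main theorem, we recall some terminology. A module $G$ has \emph{Gorenstein dimension zero} if it is reflexive and $\Ext^i_A(G,A)$ and $\Ext_A^i(\Hom_A(G,A),A)$ vanish for all $i \ge 1$. A module has \emph{finite Gorenstein dimension} if it has a finite resolution by such modules. We use two standard facts.
\begin{enumerate}
\item[(G1)] A nonzero module of Gorenstein dimension zero has the same depth as $A$ (\cite[Theorem 4.13]{AuslanderBridger}).
\item[(G2)] If $N$ has finite Gorenstein dimension, then there is an exact sequence $0 \to N \to I \to G \to 0$ in which $\pd I<\infty$ and $G$ has Gorenstein dimension zero (\cite[Theorem 1.1]{AuslanderBuchweitz}; see also \cite[Lemma 2.17]{CFH}).
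\end{enumerate}
The three parts of the theorem are Theorems 3.5, 3.6 and 3.3 of \cite{BerghJorgensen}, respectively.

\begin{theorem}[Depth formula]\label{main}
Let $A$ be a Cohen-Macaulay local ring, and let $M$ and $N$ be nonzero $\Tor$-independent modules such that $M$ has reducible complexity. Assume one of the following:
\begin{enumerate}
\item[(i)] $M$ is not maximal Cohen-Macaulay,
\item[(ii)] $N$ has reducible complexity,
\item[(iii)] $N$ has finite Gorenstein dimension.
\end{enumerate}
Then
$$\depth M + \depth N = \dim A + \depth (M \otimes_A N).$$
\end{theorem}

\begin{proof}
Put $d = \dim A$, and suppose that the formula fails. Proposition \ref{minformula} then forces
\begin{equation*}\label{fail}
\depth N < \depth (M \otimes_A N) \le d = \depth M. \tag{$\dagger$}
\end{equation*}
Thus $M$ is maximal Cohen-Macaulay and $N$ is not. This contradicts (i). It also contradicts (ii), for in that case we may interchange $M$ and $N$.

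Assume (iii), and take $0 \to N \to I \to G \to 0$ as in (G2). Then $\Tor_i^A(M,G)=0$ for $i \gg 0$. The module $P$ in (\ref{hull}) is free, by Proposition \ref{minformula}. So if $q \ge 1$ and $\Tor_i^A(M,G)=0$ for all $i>q$, then Lemma \ref{inherit}(i) gives
$$\Tor_q^A(M,G) \cong \Tor_{q+1}^A(C,G)=0.$$
Hence $M$ and $G$ are $\Tor$-independent. By (G1) we have $\depth G \ge d$, and therefore $\depth (M \otimes_A G) \ge d$ by Proposition \ref{minformula} (or trivially, if $G=0$). Lemma \ref{transfer} thus applies to $0 \to N \to I \to G \to 0$, both with $Y=M$ and with $Y=A$. It yields
$$\depth (M \otimes_A N) = d - \pd I = \depth N,$$
which contradicts (\ref{fail}).
\end{proof}

Over a Gorenstein ring all modules have finite Gorenstein dimension (\cite[Theorem 4.20]{AuslanderBridger}), so we also recover \cite[Corollary 3.4]{BerghJorgensen}.

\begin{corollary}[Depth formula - Gorenstein rings]
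Over a Gorenstein local ring, the depth formula holds for any two nonzero $\Tor$-independent modules, one of which has reducible complexity.
\end{corollary}

Bergh and Jorgensen also treat modules whose higher $\Tor$ vanishes only eventually. The sequence (\ref{hull}) gives this result too, without the hypothesis on the reducing degree in \cite[Theorem 3.1]{BerghJorgensen}. That hypothesis was first removed by Sadeghi in \cite{Sadeghi}.

\begin{theorem}\label{higher}
Let $A$ be a Cohen-Macaulay local ring, and let $M$ and $N$ be nonzero modules such that $M$ has reducible complexity. Suppose that $q = \sup \{ i \mid \Tor_i^A(M,N) \neq 0 \}$ is finite. If $\depth \Tor_q^A(M,N)=0$, or if $q \ge 1$ and $\depth \Tor_q^A(M,N)=1$, then
$$\depth M + \depth N = \dim A + \depth \Tor_q^A(M,N) - q.$$
\end{theorem}

\begin{proof}
The case $q=0$ is contained in Proposition \ref{minformula}. Let $q \ge 1$, and write $T = \Tor_q^A(-,N)$. By Lemma \ref{inherit}(i), the functor $T$ is left exact on short exact sequences in $\cS(M)$, and $T(\Omega L)=0$ for $L \in \cS(M)$. In particular $0 \to T(M) \to T(P) \to T(C)$ is exact, and $q$ is also the largest integer with $\Tor_q^A(P,N) \neq 0$.

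If $T(M)$ has depth zero, then so does $T(P)$. If $T(M)$ has depth one, then $\Hom_A(k,T(L))=0$ for all $L \in \cS(M)$, since this condition passes to extensions and syzygies. Thus $T(P)$ and $T(P)/T(M) \subseteq T(C)$ have zero socle. It follows that $\Ext^1_A(k,T(M))$ embeds in $\Ext^1_A(k,T(P))$, and $T(P)$ has depth one.

In both cases $\depth T(P) = \depth T(M) \le 1$. When the top nonzero $\Tor$ has depth at most one, \cite[Theorem 1.2]{Auslander} states that $\depth N - \pd P = \depth T(P) - q$. Finally, $\pd P = \dim A - \depth M$ by Proposition \ref{minformula} for the pair $(M,A)$.
\end{proof}

\begin{remark}
Everything above holds for any module admitting a sequence (\ref{hull}). This includes the modules of finite reducing projective dimension considered in \cite{CKLM}, for which the reducing sequences have the form
$$0 \to K_{i-1}^{\oplus a_i} \to K_i \to (\Omega^{n_i}K_{i-1})^{\oplus b_i} \to 0$$
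with $a_i,b_i \ge 1$. Indeed, embed $K_{i-1}$ in $K_i$ through the first summand. The cokernel lies in $\cS(M)$, and the proof of Lemma \ref{embedding} goes through.
\end{remark}

\section{Maximal Cohen-Macaulay modules}\label{secmcm}

What remains outside Theorem \ref{main}? By Proposition \ref{minformula}, the only question is whether
\begin{equation}\label{ineq}
\depth (M \otimes_A N) \le \depth N
\end{equation}
when $M$ is maximal Cohen-Macaulay. Sadeghi proved the depth formula in \cite{Sadeghi} when $M$ itself has finite Gorenstein dimension, and Celikbas, Sadeghi and Taniguchi weakened this in \cite{CST} to the eventual vanishing of $\Ext_A^i(M,A)$. Their proofs use Auslander transposes and apply to arbitrary local rings. Over a Cohen-Macaulay ring, the sequence (\ref{hull}) is enough.

\begin{proposition}
Let $A$ be a Cohen-Macaulay local ring, and let $M$ and $N$ be nonzero $\Tor$-independent modules. If $M$ has reducible complexity and $\Ext^i_A(M,A)=0$ for $i \gg 0$, then the depth formula holds for $M$ and $N$.
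\end{proposition}

\begin{proof}
We may assume that $M$ is maximal Cohen-Macaulay, so that $P$ is free. If $q \ge 1$ and $\Ext_A^i(M,A)=0$ for all $i>q$, then the same holds for every module in $\cS(M)$, and so $\Ext^q_A(M,A) \cong \Ext_A^{q+1}(C,A)=0$. Therefore $\Ext_A^i(L,A)=0$ for all $i \ge 1$ and $L \in \cS(M)$.

Put $t = \depth N$ and $E = \Ext_A^t(k, - \otimes_A N)$. To prove (\ref{ineq}), it suffices to show that $E(M) \neq 0$. By Proposition \ref{minformula} and Lemma \ref{inherit}, we have $\depth (L \otimes_A N) \ge t$ for all $L \in \cS(M)$. Hence $E$ is left exact on short exact sequences ending in a module of $\cS(M)$.

We claim that every $L \in \cS(M)$ has a map $g$ to a free module such that $E(g)$ is injective. For $M$ and for syzygies, take the given inclusions into free modules. For an extension $0 \to L' \to L \to L'' \to 0$, let $g'$ and $g''$ be such maps for $L'$ and $L''$. Extend $g'$ to $L$, which is possible as $\Ext^1_A(L'',A)=0$, and let $g$ have as components this extension and the composite of $g''$ with $L \to L''$.

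Choose such a map $C \to F$. Then $E(M)$ is the kernel of $E(P) \to E(F)$. The composite $P \to F$ kills $M$, so it is not split injective, and thus $P \otimes_A k \to F \otimes_A k$ is not injective. Tensoring this last map with the nonzero vector space $\Ext^t_A(k,N)$ gives $E(P) \to E(F)$. Hence $E(M) \neq 0$.
\end{proof}

\begin{remark}
In \cite[Theorem 1.2]{CKLM}, the conclusion of Theorem \ref{main} is stated without any of the assumptions (i)--(iii). We do not prove that stronger statement here, and we have been unable to verify one step of its proof in the arXiv version.

The one-dimensional case there rests on \cite[2.14(iii)]{CKLM}. For $\Tor$-independent modules and an exact sequence $0 \to M \to K \to \Omega^n M \to 0$ with $n \ge 1$, it asserts that $K \otimes_A N$ and $M \otimes_A N$ have the same depth. Applied to $K = M \oplus \Omega M$, this would give (\ref{ineq}) for every $\Tor$-independent pair, by the depth lemma. The assertion is made for arbitrary local rings, and in that generality it fails: take $A = k[[x,y]]/(x^2,xy)$, $M=A/(x)$ and $N=A$. This ring is not Cohen-Macaulay, so the example does not contradict their theorem. None of our arguments depend on \cite{CKLM}.
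\end{remark}

\end{document}
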